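# A short proof of the 3/4 bound for pinned distance sets in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A\subset\mathbb R^2$ be a Borel set with $\dim_H A>1$. We give a short, elementary proof that the pinned distance set of $A$ has Hausdorff dimension at least $\frac12+\frac14\dim_H A$ for all pins outside a set of dimension at most $1$. This bound, first obtained by Stull using Kolmogorov complexity, contains Shmerkin's $29/42$ and $40/57$ theorems in full. The proof applies one Cauchy–Schwarz lemma twice, first to lines and then to circles.

## 1. Introduction

For $A\subset\mathbb R^2$ and $y\in\mathbb R^2$, write $\Delta_yA=\{|x-y|:x\in A\}$ and $\Delta A=\bigcup_{y\in A}\Delta_yA$. Put
$$
\phi(u)=\frac{29+19u+6u^2+8u^3-8u^4}{42-15u+30u^2-12u^3},\qquad
\chi(u)=\frac{8(1+u)(5-3u+4u^2)}{57-30u+48u^2}.
$$
Our aim is a simple proof of the following result.

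**Theorem A** (Shmerkin [Sh, Theorems 1.1 and 1.2]). *Let $A\subset\mathbb R^2$ be Borel with $\dim_HA=1+u$.*

*(a) If $0<u<0.04$, then $\dim_H\Delta_yA\ge\phi(u)>29/42$ for all $y\in\mathbb R^2$ outside a set of Hausdorff dimension at most $1$, and in particular for some $y\in A$.*

*(b) If $0<u<0.06$, then $\dim_H\Delta A\ge\chi(u)>40/57$. If also $\mathcal H^{1+u}(A)>0$, then $\underline{\dim}_B\,\Delta_yA\ge\chi(u)$ for some $y\in A$.*

We prove a stronger statement, due to Stull [St].

**Theorem 1.** *Let $A\subset\mathbb R^2$ be Borel with $\dim_HA>1$. For all $y\in\mathbb R^2$ outside a set of Hausdorff dimension at most $1$,*
$$\dim_H\Delta_yA\ \ge\ \tfrac12+\tfrac14\dim_HA\ >\ \tfrac34 .$$

*Theorem 1 implies Theorem A.* For $0<u<0.04$, the numerator of $\phi$ lies in $(29,30)$ and its denominator in $(41,42)$. For $0<u<0.06$, the numerator $40+16u+8u^2+32u^3$ of $\chi$ lies in $(40,41)$ and its denominator in $(55,57)$. Hence
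$$\tfrac{29}{42}<\phi(u)<\tfrac{30}{41}<\tfrac34,\qquad \tfrac{40}{57}<\chi(u)<\tfrac{41}{55}<\tfrac34 .$$
Since $\dim_HA>1$, some $y\in A$ is not exceptional. For this $y$, both $\dim_H\Delta A$ and $\underline{\dim}_B\,\Delta_yA$ are at least $\dim_H\Delta_yA>3/4$. ∎

### Previous results

Theorem A improved bounds of Keleti–Shmerkin [KS] and Liu [L] for dimensions near $1$. Its proof combines the multiscale method of [KS], a stability theorem for an extremal problem on Lipschitz functions, the decoupling-based estimates of Guth–Iosevich–Ou–Wang [GIOW], and Orponen's radial projection theorem [O].

The simplest earlier route to Theorem A that we know is Stull's proof of Theorem 1. It uses the point-to-set principle, symmetry of information, and oracles that lower complexity. It proves a projection theorem by optimizing over partitions of the range of scales, passes to distances by bootstrapping, and then invokes Orponen's theorem. This method was developed further in [FS] and [C+].

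The best pinned bound we know for dimensions near $1$ is $0.7813\ldots$, due to Iosevich and Yavicoli [IY]. They combine the complexity method with the crossing lemma and theorems of Katz–Tardos, Ren–Wang and Fu–Gan–Ren. A proof of Falconer's conjecture was recently released by OpenAI [OAI]; see also [I+] and [BIY]. That theorem concerns the unpinned set $\Delta A$, and its statement does not give the pinned assertions of Theorem A.

### What is new

The proof is new; we claim no new exponent. A single counting lemma, Lemma 4, replaces both Stull's projection theorem and his bootstrapping. We use no regularization of measures, branching or complexity profiles, optimization over scales, induction on scales, entropy or decoupling. We also prove the weak radial projection estimate that we need.

Beyond basic measure theory, the only inputs are three textbook facts [M, Theorems 8.8, 9.7 and 2.19].

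* **Frostman's lemma.** If $A$ is Borel and $0<s<\dim_HA$, then some probability measure $\mu$ with compact support in $A$ satisfies $\mu(B(z,r))\le Cr^s$ for all $z$ and $r$.
* **Marstrand's theorem, in Kaufman's $L^2$ form.** Let $\lambda$ be a finite, compactly supported measure on $\mathbb R^2$ with $\iint|z-z'|^{-1}d\lambda\,d\lambda<\infty$. For almost every $e\in S^1$, the image of $\lambda$ under $z\mapsto z\cdot e$ has a density $f_e$, and $\int_{S^1}\|f_e\|_2^2\,de<\infty$.
* **The Hardy–Littlewood theorem.** The maximal operator is bounded on $L^2(\mathbb R)$.

### The idea, and credits

Here is an informal outline for dimension close to $1$. Cut the plane into about $1/\rho$ squares of mass at most $\rho$. Two transversal lines or circles share few squares, so a typical curve meets at most about $\rho^{-1/2}$ squares. Suppose that two points of a square lie near a common curve for only a fraction $\eta$ of the pins. Then a typical thickened curve has mass at most about $\eta\rho$ in each square, and $\eta\sqrt\rho$ in total.

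Two points at distance $r$ are equidistant from a pin, up to an error $\delta$, only if the pin is within $\delta/r$ of their perpendicular bisector. For these strips the count applies with $\eta=r$ and $\rho=\delta/r^2$, and gives mass $\sqrt\delta$. So for annuli of width $\delta$ it applies with $\eta=\rho=\sqrt\delta$, and gives mass $\delta^{3/4}$.

The count is modelled on the cell-decomposition proof of the Szemerédi–Trotter theorem [CEGSW]. Controlling rich bisectors before counting on circles is the plan of Székely [Sz] for finite sets and of Stull in the present setting. Step 1 in Section 4 is a counterpart of Stull's projection theorem. The bound $\rho^{-1/2}$ is a counting form of the principle that a distance or projection retains half the information in a point; compare [C+]. Lemma 2 is a weak form of Orponen's theorem, and the idea of deducing it from orthogonal projections is his. Its use to discard bad pairs follows [KS] and [GIOW].

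## 2. Setting and two preliminary lemmas

Until the final proof of Theorem 1, $\mu$ and $\nu$ are Borel probability measures with disjoint compact supports $X,Y\subset[0,\frac12]^2$. We assume that, for some $s,t>1$ and all $z$ and $r$,
$$\mu(B(z,r))\lesssim r^s,\qquad \nu(B(z,r))\lesssim r^t.$$
Implicit constants depend only on $\mu,\nu,s,t$. All distances in $X\cup Y$ are less than $1$, and $|x-y|\gtrsim1$ on $X\times Y$. Put $m=\mu\times\nu$. Dyadic squares and intervals are half-open. Summing over dyadic annuli gives
$$\int_{B(z,r)}\frac{d\mu(x)}{|x-z|}\lesssim r^{s-1},\tag{1}$$
and likewise for $\nu$, with $t$ in place of $s$.

Write $\ell_{ab}$ for the line through $a\ne b$. The closed $w$-neighbourhood $\ell(w)$ of a line $\ell$ is the *$w$-strip with axis $\ell$*. If $a,b,z\in X\cup Y$ and $a,b$ are distinct points of $\ell(w)$, then
$$\operatorname{dist}(z,\ell_{ab})\le\operatorname{dist}(z,\ell)+\frac{3w}{|a-b|}.\tag{2}$$
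Indeed, taking $\ell$ as a coordinate axis shows that $|\det(z-a,b-a)|\le2w+(\operatorname{dist}(z,\ell)+w)|a-b|$, and we divide by $|a-b|$.

**Lemma 2.** *There is a compact set $G\subset X\times Y$ with $m(G)>0$ such that every $w$-strip containing both points of some pair in $G$ has $(\mu+\nu)$-measure $\lesssim w$.*

*Proof.* Let $\lambda=\mu+\nu$. Parametrize lines as $\ell=\{z:z\cdot e=c\}$ with $(e,c)\in S^1\times\mathbb R$, write $d\ell=de\,dc$, and set
$$M(\ell)=\sup_{w>0}\frac{\lambda(\ell(w))}{w}.$$
By (1), Marstrand's theorem applies to $\lambda$. Since $M(\ell)$ is twice the maximal function of $f_e$ at $c$, we get $\int M^2\,d\ell<\infty$. Choose $K$ so large that $U=\{M>K\}$ satisfies $\int_UM^2\,d\ell<1$. Open strips give the same supremum $M$, so $M$ is lower semicontinuous and $U$ is open.

Suppose that $(x,y)\in X\times Y$ and $\ell_{xy}\in U$. Consider the lines for which $e$ is within angle $w/2$ of a fixed normal to $\ell_{xy}$ and $|c-x\cdot e|\le w/2$. They have measure $w^2$, pass within $w$ of both $x$ and $y$, and belong to $U$ when $w$ is small. By Fatou's lemma and Fubini's theorem,
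$$m\{(x,y):\ell_{xy}\in U\}\le\liminf_{w\to0}\int_U\frac{\mu(\ell(w))\,\nu(\ell(w))}{w^2}\,d\ell\le\int_UM^2\,d\ell<1 .$$
Take $G=\{(x,y)\in X\times Y:M(\ell_{xy})\le K\}$. If a $w$-strip $S$ contains both points of $(x,y)\in G$, then (2) gives $S\cap(X\cup Y)\subset\ell_{xy}(4w/|x-y|)$. Hence $\lambda(S)\lesssim w$. ∎

Fix this $G$. The next lemma says that two thickened transversal curves have a small intersection. Here $\alpha_0\in(0,1)$ is a sufficiently small constant, depending on $\operatorname{dist}(X,Y)$.

**Lemma 3.** *Let $0<\alpha\le\alpha_0$, $h>0$ and $y_1,y_2\in Y$. Let $\gamma_1,\gamma_2$ be either two circles, with $\gamma_j$ centred at $y_j$, or two lines, with $\gamma_j$ passing within $\alpha^2$ of $y_j$. Then*
$$Z=\{x\in X:\ \operatorname{dist}(x,\gamma_1)\le h,\ \ \operatorname{dist}(x,\gamma_2)\le h,\ \ \operatorname{dist}(y_2,\ell_{xy_1})>\alpha\}$$
*can be covered by two discs of radius $\lesssim h/\alpha$.*

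*Proof.* We may assume that $Z$ is nonempty.

*Lines.* Take $x\in Z$. The angle between $\ell_{xy_1}$ and $\ell_{xy_2}$ is at least $\alpha$, and the angle between $\gamma_j$ and $\ell_{xy_j}$ is $\lesssim h+\alpha^2$. So either $h\gtrsim\alpha$, and the claim is trivial, or $\gamma_1$ and $\gamma_2$ meet at an angle at least $\alpha/2$. In the latter case $\gamma_1(h)\cap\gamma_2(h)$ has diameter $\lesssim h/\alpha$.

*Circles.* Choose coordinates with $y_1=(0,0)$ and $y_2=(d,0)$, where $0<d<1$. For $x=(p,q)\in Z$, computing the area of the triangle $xy_1y_2$ in two ways gives $d|q|\gtrsim\alpha$. In particular $d\gtrsim\alpha$. On $Z$, each of $p^2+q^2$ and $(p-d)^2+q^2$ varies by at most $4h$. Subtracting, $p$ varies by $\lesssim h/d\lesssim h/\alpha$. Hence $q^2$ varies by $\lesssim h/d$. Since $|q|\gtrsim\alpha/d$, it follows that $|q|$ varies by $\lesssim h/\alpha$. Use one disc for each sign of $q$. ∎

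## 3. The cell lemma

A *labelling* of a Borel set $E\subset G$ is a Borel map from $E$ to a finite set of integers. The *fibres* of a point $y\in Y$ are the nonempty sets of the form
$$\{x:\ (x,y)\in E\text{ and }(x,y)\text{ has label }i\}.$$

**Lemma 4.** *Let $0<\alpha\le\alpha_0$, $0<\tau\le\frac12$ and $N,\eta>0$. Suppose that a labelled Borel set $E\subset G$ has the following properties.*

*(i) Every $y$ has at most $N$ fibres.*

*(ii) Either every fibre of every $y$ lies within $\tau$ of a circle centred at $y$, or every fibre of every $y$ lies within $\tau$ of a line passing within $\alpha^2$ of $y$.*

*(iii) Whenever $x,x'\in X$ and $0<|x-x'|\le\sqrt\tau$,*
$$\nu\{y:\ x,x'\text{ lie in the same fibre of }y\}\le\eta\Big(1+\frac{\tau}{|x-x'|}\Big).$$

*Then*
$$m(E)\lesssim\log(1/\tau)\,\big(\alpha+\alpha^{-2}N\eta\,\tau^{s/2}\big)^{1/2}.$$

*Proof.* Put $\rho=\tau^s$ and $L=\alpha^{-2}\rho^{-1/2}$.

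**Cells.** The *cells* are the maximal dyadic squares $Q\subset[0,1)^2$ with $\mu(Q)\le\rho$ and $\operatorname{diam}Q\le\sqrt\tau$. Every dyadic square of side at most a small constant times $\tau$ satisfies both conditions. So the cells partition $[0,1)^2$, have sides $\gtrsim\tau$, and come in $\lesssim\log(1/\tau)$ sizes.

The parent of a cell has mass greater than $\rho$ or area greater than $\tau/2\ge\rho/2$. So there are at most $2/\rho$ parents, and at most $8/\rho$ cells, of each size.

Split $E$ according to the size of the cell containing $x$. The hypotheses pass to subsets of $E$. It therefore suffices to prove the bound without the logarithm, assuming that $x$ lies in a cell of one fixed side $h$ for all $(x,y)\in E$. From now on we consider only cells of side $h$.

**Deleting cells.** Say that a fibre $F$ *occupies* a cell $Q$ if $\mu(F\cap Q)>0$. For each $y$ separately, go through its fibres in order of their labels. If the current fibre occupies more than $L$ cells not yet deleted, call it *long* and delete those cells. At the end:

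* $y$ has at most $8/(\rho L)$ long fibres;
* each fibre of $y$ occupies at most $L$ surviving cells.

Let $E'$ be the set of $(x,y)\in E$ such that the cell of $x$ was deleted for $y$, and let $E''=E\setminus E'$. These sets are Borel, because the procedure depends only on the finitely many Borel functions $y\mapsto\mu(F\cap Q)$, one for each label and cell.

**The deleted part.** By Cauchy–Schwarz,
$$m(E')^2\le(\mu\times\nu\times\nu)\{(x,y_1,y_2):\ (x,y_1),(x,y_2)\in E'\}.$$
Since $(x,y_1)\in G$, Lemma 2 shows that the triples with $\operatorname{dist}(y_2,\ell_{xy_1})\le\alpha$ contribute $\lesssim\alpha$.

For the remaining triples, fix $y_1$ and $y_2$. For $j=1,2$, the point $x$ lies within $2h+\tau\lesssim h$ of the curve that (ii) assigns to some long fibre of $y_j$. There are $\lesssim(\rho L)^{-2}$ pairs of such curves. By Lemma 3, each pair confines $x$ to $\lesssim\alpha^{-2}$ cells, each of mass at most $\rho$. Therefore
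$$m(E')^2\lesssim\alpha+(\rho L)^{-2}\alpha^{-2}\rho=\alpha+\alpha^2\lesssim\alpha .$$

**The surviving part.** Up to a $\mu$-null set, the section $E''_y=\{x:(x,y)\in E''\}$ is a union of at most $NL$ sets $F\cap Q$, where $F$ is a fibre of $y$ and $Q$ is a cell. By Cauchy–Schwarz,
$$\mu(E''_y)^2\le NL\sum_{F,Q}\mu(F\cap Q)^2 .$$
The sum is the $\mu\times\mu$ measure of the pairs $(x,x')$ lying in the same cell and the same fibre of $y$. Integrate in $y$ and use (iii), noting that the diagonal is null:
$$m(E'')^2\le\int\mu(E''_y)^2\,d\nu(y)\le NL\eta\sum_Q\int_Q\int_Q\Big(1+\frac\tau{|x-x'|}\Big)\,d\mu(x')\,d\mu(x).$$
Splitting at $|x-x'|=\tau$ and using (1), we see that the inner integral is $\lesssim\mu(Q)+\tau^s\le2\rho$. Hence
$$m(E'')^2\lesssim NL\eta\rho=\alpha^{-2}N\eta\,\tau^{s/2}.$$
Adding the bounds for $m(E')$ and $m(E'')$ proves the lemma. ∎

The standing assumptions and Lemma 2 are symmetric in $(\mu,X,s)$ and $(\nu,Y,t)$. So Lemma 4 also holds with the roles exchanged. In that version each $x\in X$ has fibres in $Y$, and $t$ replaces $s$.

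## 4. Proof of the theorem

**Proposition 5.** *Let $0<\varepsilon<\frac18$ and $\sigma=\frac12+\frac s4-6\varepsilon$. Then $\mathcal H^\sigma(\Delta_yX)>0$ for some $y\in Y$.*

*Proof.* Let $\delta$ be a small dyadic number, and put
$$\alpha=\delta^\varepsilon,\qquad\kappa=\alpha^{-3}\sqrt\delta .$$
We take $\delta$ small enough that $\alpha\le\alpha_0$ and $3\delta^{1/4}\le\alpha^2$.

**Step 1: lines.** Fix a dyadic number $r$ with $2\sqrt\delta\le r\le\delta^{1/4}$. Let $R\subset[0,1)^2$ be a dyadic square of side $r$. Call a $(\delta/r)$-strip *admissible for $R$* if its axis passes within $r$ of $R$. Choose admissible strips one at a time, each adding more than $\kappa$ to the $\nu$-measure of the union, for as long as this is possible. At most $1/\kappa$ strips are chosen, and their union $W_R$ satisfies
$$\nu(S\setminus W_R)\le\kappa\quad\text{for every strip $S$ admissible for $R$.}\tag{3}$$
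Let $D_r=G\cap\bigcup_R(R\times W_R)$. We claim that
$$m(D_r)\lesssim\sqrt\alpha\,\log(1/\delta).\tag{4}$$

Label $(x,y)\in D_r$, where $x\in R$, by the index of the first strip chosen for $R$ that contains $y$. We apply Lemma 4 with the roles exchanged, with $N=1/\kappa$ and $\tau=\delta/r^2\in[\sqrt\delta,\frac14]$. Condition (i) is clear. Each fibre of $x$ lies within $\delta/r\le\tau$ of a line passing within $3r\le\alpha^2$ of $x$, which gives (ii).

For (iii), fix distinct $y,y'\in Y$. If they lie in the same fibre of $x$, then (2) gives
$$\operatorname{dist}(x,\ell_{yy'})\le3r+\frac{3\delta}{r|y-y'|}=3r\Big(1+\frac\tau{|y-y'|}\Big)=:w .$$
So all such $x$ lie in the strip $\ell_{yy'}(w)$. If there is any such $x$, this strip contains both points of the pair $(x,y)\in G$, and Lemma 2 bounds its $\mu$-measure by a constant times $w$. Thus (iii) holds with $\eta\lesssim r$. Finally,
$$N\eta\,\tau^{t/2}\lesssim\kappa^{-1}r\sqrt\tau=\kappa^{-1}\sqrt\delta=\alpha^3,$$
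so Lemma 4 gives (4).

**Step 2: circles.** Let $\mu_y$ be the image of $\mu$ under $x\mapsto|x-y|$. Let $H_\delta$ be the Borel set of pairs $(x,y)\in G$ such that the dyadic interval $I$ of length $\delta$ containing $|x-y|$ has $\mu_y(I)>\delta^\sigma$. Put
$$E=H_\delta\setminus\bigcup_rD_r,$$
where $r$ runs over the values in Step 1. Label $(x,y)\in E$ by $\lfloor|x-y|/\delta\rfloor$. Conditions (i) and (ii) of Lemma 4 hold with $N=\delta^{-\sigma}$ and $\tau=\sqrt\delta$.

For (iii), fix $x,x'\in X$ with $0<d:=|x-x'|\le\delta^{1/4}$. Let $\beta$ be their perpendicular bisector, so that $\operatorname{dist}(x,\beta)=d/2$. Let $V$ be the set of $y$ for which $x,x'$ lie in the same fibre. Every $y\in V$ satisfies $(x,y)\in E$ and
$$\operatorname{dist}(y,\beta)=\frac{\big||x-y|^2-|x'-y|^2\big|}{2d}\le\frac\delta d .$$
There are two cases.

* Suppose $d<4\sqrt\delta$. Then $d/2<8\delta/d$, so the strip $\beta(8\delta/d)$ contains $x$ as well as $V$. If $V$ is nonempty, Lemma 2 gives $\nu(V)\lesssim\delta/d\le\kappa\tau/d$.
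* Suppose $d\ge4\sqrt\delta$. The dyadic number $r$ with $r\le d<2r$ is one of the values in Step 1. Let $R$ be the dyadic square of side $r$ containing $x$. The strip $\beta(\delta/r)$ contains $V$ and is admissible for $R$. Also $V\cap W_R=\emptyset$, because $E\subset G\setminus D_r$. So (3) gives $\nu(V)\le\kappa$.

Thus (iii) holds with $\eta\lesssim\kappa$, and
$$N\eta\,\tau^{s/2}\lesssim\alpha^{-3}\,\delta^{\frac12+\frac s4-\sigma}=\alpha^3 .$$
Lemma 4 gives $m(E)\lesssim\sqrt\alpha\log(1/\delta)$. Adding (4) for the $\lesssim\log(1/\delta)$ values of $r$, we obtain
$$m(H_\delta)\lesssim\delta^{\varepsilon/2}\log^2(1/\delta).$$

**Step 3: Borel–Cantelli.** The last bound is summable over dyadic $\delta$, and $m(G)>0$. So $G\setminus\bigcup_{\delta\le\delta_0}H_\delta$ has positive measure for some $\delta_0>0$. By Fubini, its section $X_0\subset X$ at some $y\in Y$ has $\mu(X_0)>0$.

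Every dyadic interval $I$ with $|I|\le\delta_0$ that meets $\Delta_yX_0$ satisfies $\mu_y(I)\le|I|^\sigma$. Any cover of $\Delta_yX_0$ by such intervals therefore has
$$\sum|I|^\sigma\ge\sum\mu_y(I)\ge\mu(X_0).$$
Hence $\mathcal H^\sigma(\Delta_yX_0)>0$. ∎

**Proof of Theorem 1.** Fix $1<s<\dim_HA$, and let $\varepsilon$ and $\sigma$ be as in Proposition 5. Frostman's lemma gives a measure $\mu$ with exponent $s$ and compact support $A_0\subset A$. Let
$$P=\{y\in\mathbb R^2:\ \mathcal H^\sigma(\Delta_yA_0)=0\}.$$
A point $y$ lies in $P$ exactly when, for every $k\ge1$, the compact set $\Delta_yA_0$ has a finite cover by open intervals with $\sum|I|^\sigma<1/k$. For each $k$ this is an open condition on $y$, so $P$ is Borel.

Suppose that $\dim_HP>1$. Frostman's lemma gives a measure $\nu$ with some exponent $t>1$ and compact support in $P$. These measures have no atoms, so we can choose two distinct points, one in each support. Restrict $\mu$ and $\nu$ to disjoint closed discs centred at these points, normalize them, and apply a similarity taking both discs into $[0,\frac12]^2$. We are now in the setting of Section 2. Proposition 5 yields $y\in P$ with $\mathcal H^\sigma(\Delta_yA_0)>0$, a contradiction.

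Thus $\dim_HP\le1$, and $\dim_H\Delta_yA\ge\frac12+\frac s4-6\varepsilon$ for every $y\notin P$. Let $s\uparrow\dim_HA$ and $\varepsilon\downarrow0$ along a sequence. The union of the corresponding sets $P$ has Hausdorff dimension at most $1$, and the stated bound holds outside it. ∎

## References

[BIY] W. Burstein, A. Iosevich, A. Yavicoli, *Falconer's conjecture through descent and chaining*, arXiv:2611.14867.

[C+] P. Cholak, M. Csörnyei, N. Lutz, P. Lutz, E. Mayordomo, D. M. Stull, *Algorithmic information bounds for distances and orthogonal projections*, arXiv:2509.05211.

[CEGSW] K. Clarkson, H. Edelsbrunner, L. Guibas, M. Sharir, E. Welzl, *Combinatorial complexity bounds for arrangements of curves and spheres*, Discrete Comput. Geom. 5 (1990), 99–160.

[FS] J. B. Fiedler, D. M. Stull, *Dimension of pinned distance sets for semi-regular sets*, arXiv:2309.11701.

[GIOW] L. Guth, A. Iosevich, Y. Ou, H. Wang, *On Falconer's distance set problem in the plane*, Invent. Math. 219 (2020), 779–830.

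[I+] K. Inami, J. Li, Y. Liang, B. Liu, F. Romero Acosta, *On the proof of Falconer distance conjecture*, arXiv:2611.13789.

[IY] A. Iosevich, A. Yavicoli, *Improved dimension bounds for Falconer's distance problem in the plane*, arXiv:2610.05500.

[KS] T. Keleti, P. Shmerkin, *New bounds on the dimensions of planar distance sets*, Geom. Funct. Anal. 29 (2019), 1886–1948.

[L] B. Liu, *Hausdorff dimension of pinned distance sets and the $L^2$-method*, arXiv:1810.08127.

[M] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.

[O] T. Orponen, *On the dimension and smoothness of radial projections*, Anal. PDE 12 (2019), 1273–1294.

[OAI] OpenAI, *The Falconer distance conjecture in all dimensions*, preprint, 2026, github.com/openai/math.

[Sh] P. Shmerkin, *Improved bounds for the dimensions of planar distance sets*, arXiv:1811.03379.

[St] D. M. Stull, *Pinned distance sets using effective dimension*, arXiv:2207.12501.

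[Sz] L. Székely, *Crossing numbers and hard Erdős problems in discrete geometry*, Combin. Probab. Comput. 6 (1997), 353–358.
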